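\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
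\newcommand{\fL}{\mathsf{L}}
\newcommand{\fR}{\mathsf{R}}
\newcommand{\fQ}{\mathsf{Q}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\tot}{\mathsf{tot}}

\title{Projective Heyting Algebras via Shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Projective Heyting algebras are dual to injective Esakia spaces. Balbes and Horn described the finite ones, and Ghilardi the finitely generated ones, which are exactly the finitely generated subalgebras of free algebras.

We characterise the projective Heyting algebras of every cardinality. They are the algebras with a \emph{shadowing property}: each function into a finite Heyting algebra can be corrected to a homomorphism, in such a way that the value at an element only changes where one of finitely many prescribed relations fails. As an application, the Heyting algebra freely generated by a countable distributive lattice is projective iff the dual of the lattice is an SFP domain.

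Subalgebras of free algebras behave differently. We give an explicit one that is not projective, and prove that the countable Heyting algebras that embed in a free one form a complete analytic set, whereas the projective ones form a Borel set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An algebra in a variety is \emph{projective} if every surjective homomorphism onto it splits, or equivalently if it is a retract of a free algebra. Projective Boolean algebras were characterised through Stone duality~\cite{Hay74,Kop89}, projective distributive lattices by Balbes and Horn~\cite{BH70b}, and projective lattices by Freese and Nation~\cite{FN78}. Under \emph{Esakia duality}~\cite{Esa19}, projective Heyting algebras become the Esakia spaces that are \emph{injective} with respect to inclusions of closed upsets. Under the localic duality of van der Schaaf~\cite{vdS26} they become the injective Esakia locales. In logical terms, they are the Lindenbaum algebras of intuitionistic theories that have a projective unifier.

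Balbes and Horn determined the finite projective Heyting algebras in 1970~\cite{BH70a}; see also~\cite{AU23}. Ghilardi~\cite{Ghi99} settled the finitely generated case by means of an \emph{extension property} of finite Kripke models, and his theorem underlies much of the later work on unification and admissible rules. Together with~\cite{Pit92,dJV96}, it shows that a finitely generated Heyting algebra is projective iff it embeds in a free one. To our knowledge, neither class has been described without finite generation. In this work we describe the first class, and prove that the second admits no comparable description.

\medskip
To state the criterion, let $v\colon A\to B$ be any function between Heyting algebras, and let $S\subseteq A$ be finite. Write $\val{S}_v\in B$ for the truth value of `$v$ is a homomorphism on $S$'. This is the meet of the elements
\[
v(a\circ b)\lr\bigl(v(a)\circ v(b)\bigr)
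\qquad\bigl(\circ\in\{\wedge,\vee,\to\}\text{ and } a,\,b,\,a\circ b\in S\bigr),
\]
together with $v(c)\lr c$ for those constants $c\in\{\bot,\top\}$ that lie in $S$.

\begin{maintheorem}\label{thm:A}
A Heyting algebra $A$ is projective iff there are finite sets $N(a)\subseteq A$, for $a\in A$, with the following \emph{shadowing property}. For every finite Heyting algebra $B$ and every function $v\colon A\to B$ there is a homomorphism $h\colon A\to B$ with
\[
\val{N(a)}_v\leq v(a)\lr h(a)\qquad\text{for all }a\in A.
\]
\end{maintheorem}

There is no restriction on the cardinality of $A$. Only finite algebras are tested, and no compatibility is asked of the corrections $h$ of different functions $v$. For metrisable Esakia spaces the theorem says that $X\neq\emptyset$ is injective iff approximate p-morphisms from finite posets into $X$ are close to true ones, with a fixed modulus (Corollary~\ref{cor:metric}). We borrow the word `shadowing' from the similar property of dynamical systems. For finitely presented algebras we recover Ghilardi's theorem.

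We apply the criterion to the Heyting algebra $H(D)$ freely generated by a distributive lattice $D$. This construction is the adjoint that connects Priestley duality to Esakia duality~\cite{Alm24}. The answer involves two classes from Plotkin's domain theory~\cite{Plo76,AJ94}, recalled in Definition~\ref{def:sfp}.

\begin{maintheorem}\label{thm:B}
Let $D$ be a countable distributive lattice. Then $H(D)$ is projective iff the dual of $D$ is an SFP domain. If the dual of $D$ is a $2/3$-SFP domain, then $H(D)$ embeds in a free Heyting algebra. In particular, the Heyting algebra
\[
\bigl\langle\, a_n,b_n\ (n\in\omega)\ \big|\ a_n\wedge b_n=a_{n+1}\vee b_{n+1}\,\bigr\rangle
\]
embeds in a free one and is not projective.
\end{maintheorem}

The gap between the two classes is in fact as wide as it can be. Let $F_\omega$ be the free Heyting algebra on countably many generators. Countable Heyting algebras are coded by the filters of $F_\omega$, which form a closed subspace of $2^{F_\omega}$.

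\begin{maintheorem}\label{thm:C}
The countable projective Heyting algebras form a Borel set. The countable Heyting algebras that embed in a free Heyting algebra form a complete analytic set.
\end{maintheorem}

Here completeness refers to Borel reductions. Thus no sentence of $\mathcal{L}_{\omega_1\omega}$, and more generally no Borel condition, characterises the subalgebras of the Lindenbaum algebra of intuitionistic logic among the countable Heyting algebras.

Three ingredients have clear precedents. Proposition~\ref{prop:solve}, on equations with parameters, belongs to the theory developed by Rybakov~\cite{Ryb97}, Ghilardi~\cite{Ghi99} and Je\v{r}\'abek~\cite{Jer15}. We claim no novelty for it, but give a direct proof of the form we need. The passage to uncountable algebras follows Haydon's method~\cite{Hay74}, and the Boolean analogue of Theorem~\ref{thm:A} is essentially the description of Dugundji spaces by Shirokov and Dranishnikov~\cite{Shi82,Dra84}. The idea of covering a domain by a bifinite one occurs in~\cite{Gou12}. Unlike~\cite{vdS26}, we reason classically and use the axiom of choice.

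\bigskip
\noindent\emph{Overview.} Section~\ref{sec:prelim} fixes notation for Kripke models. Section~\ref{sec:equations} treats finite systems of equations. Section~\ref{sec:shadowing} proves Theorem~\ref{thm:A} and the first half of Theorem~\ref{thm:C}. Section~\ref{sec:domains} proves Theorem~\ref{thm:B}, and Section~\ref{sec:subalgebras} the second half of Theorem~\ref{thm:C}. Section~\ref{sec:conclusion} lists some questions.

\section{Preliminaries}\label{sec:prelim}

General references are~\cite{CZ97} for intuitionistic logic and~\cite{Esa19} for duality. Lattices, sublattices and lattice homomorphisms are bounded.

\subsection{Formulas and models}

We write $F(G)$ for the free Heyting algebra on a set $G$ of variables, and denote its elements by formulas. A \emph{theory} is a filter $\Gamma$ of $F(G)$. For a Heyting algebra $B$ and a tuple $b\in B^G$, the value of a formula $\psi$ is written $\psi(b)$. The tuple \emph{satisfies} $\Gamma$ if $\psi(b)=\top$ for all $\psi\in\Gamma$. Such tuples are the same as homomorphisms $F(G)/\Gamma\to B$.

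The upsets of a poset $P$ form a Heyting algebra $\Up(P)$, and every finite Heyting algebra has this form. A \emph{model} is a poset $P$ with a tuple in $\Up(P)^G$. A point $w$ \emph{sees} $u$ if $w\leq u$. We use the \emph{finite model property}: a formula that holds in all finite models equals $\top$ in $F(G)$.

A \emph{p-morphism} is a map $f$ with $f[\up w]=\up f(w)$ for all $w$. Pulling back a model along it preserves the truth of formulas. A \emph{tree} is a poset with a least element in which each $\down w$ is a finite chain. The \emph{unravelling} of $P$ at $w$ is the tree of finite strictly increasing sequences that start at $w$. Taking last entries is a strictly monotone p-morphism from this tree onto $\up w$.

\subsection{Definable sets}

A property of points is \emph{definable} on a class of finite models if one Boolean combination of formulas picks it out in all of them. The next lemma rests on the identity $\down(a\setminus b)=P\setminus(a\to b)$, which is also how the cone of an Esakia frame is defined in~\cite{vdS26}.

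\begin{lemma}\label{lem:definable}
Let $Z$ and $Z'$ be definable on a class of finite models.
\begin{enumerate}
\item The complement of $\down Z$ is defined by a formula.
\item The set $\down(Z\cap\max Z')$ is definable.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z$ as a finite union of sets $\alpha_i\setminus\beta_i$, for formulas $\alpha_i,\beta_i$. The complement of $\down Z$ is $\bigwedge_i(\alpha_i\to\beta_i)$. For (2), in a finite poset we have $\down(Z\cap\max Z')=\down\bigl(Z'\setminus\down(Z'\setminus Z)\bigr)$.
\end{proof}

\subsection{Types}

Let $\Sigma$ be a finite set of formulas closed under subformulas. The \emph{$\Sigma$-type} of a point is the set of members of $\Sigma$ true at it. We say that $t\subseteq\Sigma$ \emph{fits under} a family $M$ of subsets of $\Sigma$ if:
\begin{itemize}
\item $t$ is contained in each member of $M$;
\item membership in $t$ obeys the classical truth tables for $\bot,\top,\wedge,\vee$;
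\item a formula $\alpha\to\beta$ of $\Sigma$ lies in $t$ iff each member of $M\cup\{t\}$ that contains $\alpha$ contains $\beta$.
\end{itemize}
Note that $t$ fits under $M$ iff it fits under $M\cup\{t\}$. Both parts of the next lemma follow by induction on formulas.

\begin{lemma}\label{lem:types}
Let $P$ be a poset.
\begin{enumerate}
\item A function $\tau$ on $P$ is the $\Sigma$-type function of a model iff $\tau(w)$ fits under $\{\tau(u):u>w\}$ for all $w$.
\item In a model, the $\Sigma$-type of $w$ is determined by the variables of $\Sigma$ true at $w$ and the formulas of $\Sigma$ true at all $u>w$.
\end{enumerate}
\end{lemma}

\section{Equations with parameters}\label{sec:equations}

In this section we show that an equation which can be solved in every finite Heyting algebra, for all values of its parameters, can be solved by terms. We first make the solutions in finite models uniform, and then show that the uniform solution is definable.

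\begin{proposition}\label{prop:solve}
Let $\varphi(p,x)$ be a formula in disjoint finite sets of variables $p,x$. Suppose that for each finite Heyting algebra $B$ and each $b\in B^p$ there is $c\in B^x$ with $\varphi(b,c)=\top$. Then there is a tuple of formulas $\sigma(p)$ with $\varphi(p,\sigma(p))=\top$. In particular, the hypothesis holds for all Heyting algebras $B$.
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of the variables $p,x$ and the subformulas of $\varphi$. The \emph{colour} of a point or of a type is the set of variables of $p$ true in it.

\emph{Step 1: a rule for choosing types.} Define finite models $W_0\subseteq W_1\subseteq\cdots$ over $p$, starting with $W_0=\emptyset$. For each upset $U$ of $W_k$ and each colour $c$ true throughout $U$, the model $W_{k+1}$ has a new point of colour $c$ whose set of strict successors is $U$. By hypothesis, each $W_k$ can be expanded to a model of $\varphi$. Expansions restrict to upsets, so by K\"onig's lemma the union $W$ can be expanded to a model of $\varphi$.

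For each finite upset of $W$ take the set of types realised in it, and let $\cM$ be the family of these sets. It contains $\emptyset$ and is closed under unions, and all types occurring in it contain $\varphi$. By a \emph{pair} we mean $(M,c)$, where $M\in\cM$ and $c$ is a colour contained in each member of $M$. By the construction of $W$, for each pair there is a type $t$ of colour $c$ that fits under $M$ and has $M\cup\{t\}\in\cM$. Fix such a type $t(M,c)$, choosing it in $M$ whenever possible. Call the pair \emph{critical} if $t(M,c)\notin M$.

\emph{Step 2: the uniform solution.} In a finite model over $p$ with colours $c(w)$, define from the top down
\[
M(w):=\{\tau(u):u>w\},\qquad \tau(w):=t(M(w),c(w)).
\]
This makes sense because $M(w)$ is the union of the sets $M(u)\cup\{\tau(u)\}\in\cM$ for $u>w$. By Lemma~\ref{lem:types}, $\tau$ is the type function of an expansion satisfying $\varphi$. If $e=(M(w),c(w))$ is critical, we call $w$ a \emph{critical point}, or an \emph{$e$-point}. A point that is not critical repeats the type of a strict successor, so
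\begin{equation}\label{eq:seen}
\tau[\up w]=\{t(e): w\text{ sees an $e$-point}\}.
\end{equation}

\emph{Step 3: definability.} Put $(M',c')\preceq(M,c)$ if $M'\subseteq M$ and $c'\supseteq c$. Let $e=(M,c)$ be critical. We claim that $w$ sees an $e$-point iff it sees a point $u$ of colour $c$ with
\begin{equation}\label{eq:detect}
\{t(e'): e'\prec e\text{ and $u$ sees an $e'$-point}\}=M.
\end{equation}

Let $u$ be an $e$-point. If $u'>u$ is an $e'$-point, then $e'\preceq e$, and $e'\neq e$ since $t(e')\in M$. Hence \eqref{eq:detect} follows from \eqref{eq:seen}, applied to the strict successors of $u$.

Conversely, let $u$ have colour $c$ and satisfy \eqref{eq:detect}. Suppose that all critical points seen by $u$ have pairs $\prec e$. Then $\tau[\up u]=M$, so $\tau(u)$ is a member of $M$ of colour $c$ that fits under $M$. This is impossible, as $e$ is critical. So there is a maximal $u'\geq u$ that is an $e'$-point for some $e'\not\prec e$. By maximality, \eqref{eq:seen} and \eqref{eq:detect} we have $M(u')\subseteq M$. Also $c(u')\supseteq c$. Thus $e'\preceq e$, which forces $e'=e$ and proves the claim.

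By induction along $\prec$, the claim and Lemma~\ref{lem:definable} give formulas $\chi_e(p)$ that hold exactly at the points seeing no $e$-point. As $\tau$ is monotone, \eqref{eq:seen} shows that a variable $\xi$ of $x$ belongs to $\tau(w)$ iff $w$ satisfies
\[
\sigma_\xi:=\bigwedge\{\chi_e: e\text{ critical},\ \xi\notin t(e)\}.
\]
So $\varphi(p,\sigma(p))$ holds in all finite models.
\end{proof}

\section{Shadowing}\label{sec:shadowing}

We now prove Theorem~\ref{thm:A}, in a form that applies to any presentation. We then translate it to Esakia spaces and bound its descriptive complexity.

\subsection{The criterion}

\begin{definition}
Let $\Gamma$ be a theory over $G$. A \emph{modulus} for $\Gamma$ is a family $\delta=(\delta_g)_{g\in G}$ of members of $\Gamma$. For $b,c\in B^G$, we say that $c$ \emph{$\delta$-shadows} $b$ if
\[
\delta_g(b)\leq b_g\lr c_g\qquad\text{for all }g\in G.
\]
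\end{definition}

In a model, this says that the value of $g$ is only changed at points where $\delta_g$ was false. The condition is preserved when the $\delta_g$ are replaced by stronger formulas.

\begin{theorem}\label{thm:criterion}
For $A=F(G)/\Gamma$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $A$ is projective.
\item There is a modulus $\delta$ such that each $G$-tuple in a finite Heyting algebra is $\delta$-shadowed by a tuple satisfying $\Gamma$.
\item There is a modulus $\delta$ such that, for each $\psi\in\Gamma$, each $G$-tuple in a finite Heyting algebra is $\delta$-shadowed by a tuple satisfying $\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $a_g\in A$ for the class of $g$. Assume (i), and let $\sigma_g\in F(G)$ be the image of $a_g$ under a section of the quotient map. Then $\delta_g:=g\lr\sigma_g$ lies in $\Gamma$. For any tuple $b$, the tuple $(\sigma_g(b))_g$ satisfies $\Gamma$ and $\delta$-shadows $b$. This gives (ii), which clearly implies (iii).

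Assume (iii). Let $\psi\in\Gamma$ have set of variables $V$. Apply Proposition~\ref{prop:solve} to
\[
\psi(x)\wedge\bigwedge_{g\in V}\bigl(\delta_g(p)\to(p_g\lr x_g)\bigr),
\]
and leave the coordinates outside $V$ unchanged. This yields:
\begin{itemize}
\item[($\star$)] for each $\psi\in\Gamma$, each $G$-tuple in an \emph{arbitrary} Heyting algebra is $\delta$-shadowed by a tuple satisfying $\psi$.
\end{itemize}
In particular, a tuple $b$ with $\delta_g(b)=\top$ for all $g$ satisfies $\Gamma$, because it is shadowed only by itself.

Let $\pi\colon B\to A$ be a surjective homomorphism. Call $b\in B^I$, for $I\subseteq G$, a \emph{lift} on $I$ if $\pi(b_g)=a_g$ for all $g\in I$. If $b$ is a lift on $G$ then $\pi(\delta_g(b))=\top$ for all $g$, so every tuple that $\delta$-shadows $b$ is again a lift.

Call $I\subseteq G$ \emph{closed} if it contains the variables of $\delta_g$ for each $g\in I$. A lift $b$ on a closed set $I$ is \emph{good} if $\delta_g(b)=\top$ for all $g\in I$. The empty lift is good, and so is the union of a chain of good lifts. By Zorn's lemma there is a maximal good lift $b$, with domain $I$ say. If $I=G$, then $b$ satisfies $\Gamma$ and defines a section of $\pi$.

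Suppose $I\neq G$. Each $\delta_g$ has finitely many variables, so there is a countable closed set $J=\{g_0,g_1,\dots\}$ not contained in $I$. Extend $b$ to any lift $b^0$ on $G$. Using ($\star$), choose lifts $b^{n+1}$ such that
\[
b^{n+1}\text{ $\delta$-shadows }b^n
\qquad\text{and}\qquad
(\delta_{g_0}\wedge\dots\wedge\delta_{g_n})(b^{n+1})=\top .
\]
If $b^n$ agrees with $b$ on $I$, then $\delta_g(b^n)=\top$ for $g\in I$, since $I$ is closed. Hence $b^{n+1}$ agrees with $b$ on $I$ too. For $n>k$ we have $\delta_{g_k}(b^n)=\top$, so the coordinate $g_k$ does not change after stage $k+1$. The eventual values therefore define a lift on the closed set $I\cup J$ that extends $b$. It is good, because each $\delta_{g_k}$ involves finitely many coordinates, all in $J$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $G=A$, and let $\Gamma$ be the kernel of $F(A)\to A$. Tuples in $B^G$ are functions $v\colon A\to B$, and those satisfying $\Gamma$ are the homomorphisms. For finite $S\subseteq A$, the element $\val{S}_v$ is the value at $v$ of a formula $\Delta_S\in\Gamma$. Since $A$ is presented by its operation tables, each member of $\Gamma$ is implied by some $\Delta_S$. So in Theorem~\ref{thm:criterion}(ii) we may take $\delta_a=\Delta_{N(a)}$.
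\end{proof}

\begin{remark}
If $G$ is finite and $\Gamma$ is generated by $\varphi$, we may take every $\delta_g$ to be $\varphi$. Condition (ii) then says that each finite model can be made into a model of $\varphi$ by changing it only where $\varphi$ fails. Working from the top down, it is enough to ask this of rooted models in which $\varphi$ fails only at the root. This is Ghilardi's extension property~\cite{Ghi99}.
\end{remark}

\subsection{Injective Esakia spaces}

Let $X$ be an Esakia space with a compatible metric $d$, and let $d_H$ be the Hausdorff metric. For any function $f$ from a finite poset $P$ to $X$, define its \emph{defect} at $w\in P$ by
\[
\varepsilon_f(w):=\max_{u\geq w}\ d_H\bigl(f[\up u],\up f(u)\bigr).
\]
Thus $f$ is a p-morphism iff its defect vanishes.

\begin{corollary}\label{cor:metric}
The space $X$ is injective iff it is non-empty and there is a non-decreasing function $m$, with $m(t)\to0$ as $t\to0$, such that for each function $f\colon P\to X$ on a finite poset there is a p-morphism $f'\colon P\to X$ with
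\[
d(f(w),f'(w))\leq m(\varepsilon_f(w))\qquad\text{for all }w\in P.
\]
\end{corollary}

\begin{proof}
The trivial algebra is not projective, so assume $X\neq\emptyset$. The algebra $A$ of clopen upsets is countable. Write it as the union of finite sublattices $S_0\subseteq S_1\subseteq\cdots$ such that $a\to b\in S_{n+1}$ for $a,b\in S_n$. Put $x\equiv_n y$ if $x$ and $y$ lie in the same members of $S_n$. Call $f$ \emph{$k$-correct} at $w$ if $f[\up u]$ and $\up f(u)$ meet the same $\equiv_k$-classes for all $u\geq w$. The relations $\equiv_n$ form a base of the uniformity of $d$, so the stated condition is equivalent to:
\begin{itemize}
\item[(M)] there is $k\colon\omega\to\omega$ such that for each $f$ there is a p-morphism $f'$ with $f'(w)\equiv_n f(w)$ whenever $f$ is $k(n)$-correct at $w$.
\end{itemize}
By duality, p-morphisms $P\to X$ correspond to homomorphisms $A\to\Up(P)$.

Suppose $A$ has the shadowing property, and choose $k(n)\geq n$ with $N(a)\subseteq S_{k(n)}$ for all $a\in S_n$. Given $f$, put $v(a):=\{w:f[\up w]\subseteq a\}$. If $f$ is $k$-correct at $w$, then $v(a)$ and $f^{-1}(a)$ agree on $\up w$ for $a\in S_k$. Moreover, for $u\geq w$ and $a,b\in S_k$, the set $\up f(u)$ misses $a\setminus b$ iff $f[\up u]$ does. Hence $w\in\val{S_k}_v$. So a homomorphism shadowing $v$ is dual to a p-morphism as in (M).

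Conversely, assume (M), with $k(n)\geq n$, and let $v\colon A\to\Up(P)$ be a function. If $w\in\val{S_n}_v$, then $\{a\in S_n:w\in v(a)\}$ is a prime filter of $S_n$. By compactness there is a point $f(w)\in X$ that induces this prime filter for every such $n$. Let $w\in\val{S_{k+1}}_v$. For $u\geq w$ and $a,b\in S_k$ we have
\begin{align*}
\up f(u)\text{ misses }a\setminus b
&\iff u\in v(a\to b)\\
&\iff u\in v(a)\to v(b)
\iff f[\up u]\text{ misses }a\setminus b.
\end{align*}
Each $\equiv_k$-class has the form $a\setminus b$, so $f$ is $k$-correct at $w$. Hence $A$ has the shadowing property with $N(a):=S_{k(n)+1}$, where $n$ is least with $a\in S_n$.
\end{proof}

\subsection{Projectivity is Borel}

Theorem~\ref{thm:criterion} quantifies over moduli. For countably many variables this quantifier can be removed.

\begin{proposition}\label{prop:borel}
The set of theories $\Gamma$ such that $F_\omega/\Gamma$ is projective is Borel.
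\end{proposition}

\begin{proof}
Let $g_0,g_1,\dots$ be the variables. Call a substitution $\sigma$ \emph{$\Gamma$-trivial} if it moves finitely many variables and $g_i\lr\sigma(g_i)\in\Gamma$ for all $i$. We claim that $F_\omega/\Gamma$ is projective iff for each $n$ there is $\theta_n\in\Gamma$, with $\theta_0=\top$, such that for each $\psi\in\Gamma$ some $\Gamma$-trivial $\sigma$ satisfies
\[
\theta_n\leq\sigma(\psi)\wedge\bigwedge_{i<n}\bigl(g_i\lr\sigma(g_i)\bigr).
\]
All quantifiers here range over countable sets, so the claim suffices.

For a projective algebra, take $\sigma_g$ and $\delta_g$ from the first paragraph of the proof of Theorem~\ref{thm:criterion}. Put $\theta_n:=\bigwedge_{i<n}\delta_{g_i}$, and substitute $\sigma_g$ for $g$ only when $g$ occurs in $\psi$.

Conversely, enumerate $\Gamma=\{\psi_0,\psi_1,\dots\}$, and let $b^0$ lift the generators along a surjection onto $F_\omega/\Gamma$. Suppose $b^n$ is a lift satisfying $\theta_n$. Applying the substitution for $\psi=\theta_{n+1}\wedge\psi_0\wedge\dots\wedge\psi_n$ gives a lift $b^{n+1}$ that satisfies $\psi$ and agrees with $b^n$ in the first $n$ coordinates. The eventual values form a lift satisfying $\Gamma$.
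\end{proof}

\section{Distributive lattices and domains}\label{sec:domains}

This section proves Theorem~\ref{thm:B}. Fix a distributive lattice $D$, and let $Y$ be its Priestley space of prime filters, ordered by inclusion. We identify $D$ with the lattice of clopen upsets of $Y$. The algebra $H(D)$ has generators $D$ and the lattice relations of $D$. Hence homomorphisms $H(D)\to\Up(P)$ are lattice homomorphisms $D\to\Up(P)$, or equivalently monotone maps $P\to Y$. In particular $D\to H(D)$ is injective.

An element $j\neq\bot$ is \emph{join-prime} if $j\leq a\vee b$ implies $j\leq a$ or $j\leq b$. The join-primes are the clopen upsets of the form $\up k$, and such points $k$ are called \emph{compact}.

\begin{definition}\label{def:sfp}
A finite sublattice of $D$ is \emph{normal} if its join-irreducible elements are join-prime in $D$. We call $D$:
\begin{itemize}
\item \emph{decomposable} if $\top$ is join-prime and each element is a finite join of join-primes;
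\item \emph{bifinite} if $\top$ is join-prime and each finite subset lies in a normal sublattice.
\end{itemize}
\end{definition}

For countable $D$ these conditions say that $Y$ is respectively a $2/3$-SFP domain and an SFP domain, in both cases with a least element~\cite{Abr91,AJ94}. We only use the lattice-theoretic definitions.

\subsection{Projectivity}

For a finite sublattice $S$ of $D$, let $\eta_S$ be the conjunction of the lattice relations inside $S$. In a model, $\eta_S$ holds at $w$ iff, at each $u\geq w$, the true members of $S$ form a prime filter of $S$. Each member of the theory presenting $H(D)$ is implied by some $\eta_S$.

\begin{proposition}\label{prop:bifinite-projective}
If $D$ is countable and bifinite, then $H(D)$ is projective.
\end{proposition}

\begin{proof}
Write $D$ as the union of normal sublattices $D_0\subseteq D_1\subseteq\cdots$. Put $\delta_a:=\eta_{D_n}$, where $n$ is least with $a\in D_n$. Take a finite model over $D$. If $\eta_{D_n}$ holds at $w$, let $t_n(w)$ be the prime filter of members of $D_n$ true at $w$. Its least element is join-irreducible in $D_n$, so it generates a prime filter of $D$.

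These filters increase with $n$. Let $y(w)$ be their union, or the prime filter $\{\top\}$ if there are none. Then $w\mapsto y(w)$ is a monotone map into $Y$, and $y(w)\cap D_n=t_n(w)$ whenever $\eta_{D_n}$ holds at $w$. So the corresponding homomorphism $\delta$-shadows the model, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:projective-bifinite}
If $H(D)$ is projective, then $D$ is bifinite.
\end{proposition}

\begin{proof}
The lattice $D$ embeds in a free Heyting algebra, so $\top$ is join-prime by the disjunction property. Take a modulus $\delta$ as in Theorem~\ref{thm:criterion}(ii). Let $S\subseteq D$ be finite, and choose a finite sublattice $S'\supseteq S$ such that $\eta_{S'}$ implies $\delta_a$ for all $a\in S$. Let $Y'$ be the poset of prime filters of $S'$.

Given a finite set $Y_0\subseteq Y$, adjoin its elements to $Y'$ as maximal points, with $t<y$ iff $t\subseteq y$. Make $a\in D$ true at a point iff $a$ belongs to that point. In this model $\eta_{S'}$ holds everywhere, and every $\delta_a$ holds on $Y_0$. Shadowing gives a monotone map into $Y$ that is the identity on $Y_0$. Its restriction $e\colon Y'\to Y$ is monotone and satisfies
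\[
e(t)\cap S=t\cap S\quad(t\in Y'),\qquad e(y\cap S')\subseteq y\quad(y\in Y_0).
\]
These conditions are closed in the compact space $Y^{Y'}$, so a single monotone $e$ satisfies them for all $y\in Y$.

The map $r(y):=e(y\cap S')$ is monotone and continuous, has finite image, lies below the identity, and preserves membership in each $a\in S$. Some power $\rho$ of $r$ is idempotent and has the same properties. For $k$ in the image of $\rho$ we have $\up k=\rho^{-1}(\up k)$, so $\up k$ is clopen and hence join-prime. The sublattice $\{a\in D:\rho^{-1}(a)=a\}$ contains $S$ and consists of the unions of these finitely many sets $\up k$. So it is normal.
\end{proof}

\subsection{Embeddings}

To embed $H(D)$ in a free algebra, we cover $Y$ by an SFP domain into which trees can be lifted approximately.

\begin{proposition}\label{prop:decomposable}
If $D$ is countable and decomposable, then $H(D)$ embeds in $F_\omega$.
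\end{proposition}

\begin{proof}
Write $D$ as the union of finite sublattices $\{\bot,\top\}=D_0\subseteq D_1\subseteq\cdots$. Put $y\equiv_n y'$ if $y$ and $y'$ lie in the same members of $D_n$. Let $T_n$ be the tree of sequences $(k_0,\dots,k_m)$ in which $k_0$ is the least point of $Y$, and each $k_{i+1}$ is a minimal point of $\up k_i\cap a$ for some $a\in D_n$ with $k_i\notin a$. By decomposability, each $k_i$ is compact and has finitely many possible successors. As $m\leq|D_n|$, the tree $T_n$ is finite. Note that $T_0$ is a point. Let $\kappa(t)$ be the last entry of $t$.

\emph{Lifting trees.} Let $t\in T_n$ and $y\geq\kappa(t)$, and let $a$ be the least member of $D_n$ containing $y$. If $\kappa(t)\in a$, put $t':=t$. Otherwise obtain $t'$ by appending to $t$ a minimal point of $\up\kappa(t)\cap a$ below $y$. In both cases $t'\geq t$, $\kappa(t')\leq y$ and $\kappa(t')\equiv_n y$. By induction on height, for each monotone map $f\colon Q\to Y$ on a tree there is thus a monotone map $f'\colon Q\to T_n$ with
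\begin{equation}\label{eq:lift}
\kappa(f'(q))\leq f(q)\quad\text{and}\quad\kappa(f'(q))\equiv_n f(q)\qquad(q\in Q).
\end{equation}

\emph{The cover.} Applying this to $\kappa\colon T_{n+1}\to Y$ gives maps $T_{n+1}\to T_n$. Write $\pi_{ij}\colon T_j\to T_i$, for $i\leq j$, for their composites. Let $K$ be the disjoint union of the $T_n$. For $s\in T_i$ and $t\in T_j$ put $s\sqsubseteq t$ iff $i\leq j$ and $s\leq\pi_{ij}(t)$. This is a partial order with a least element, and $\kappa\colon K\to Y$ is monotone.

Each $t\in T_j$ has a greatest lower bound $\rho_n(t)$ in $K_n:=T_0\cup\dots\cup T_n$, namely $t$ if $j\leq n$ and $\pi_{nj}(t)$ otherwise. Hence the upsets of $K$ generated by subsets of $K_n$ are the sets $\rho_n^{-1}(U)$ with $U\in\Up(K_n)$. They form a finite sublattice $E_n$ of $\Up(K)$ whose join-irreducibles are principal upsets. So $E:=\bigcup_nE_n$ is countable and bifinite, and $H(E)$ embeds in $F_\omega$ by Proposition~\ref{prop:bifinite-projective}. Since $\kappa(\rho_n(t))\equiv_n\kappa(t)$, the map $\kappa^{-1}$ sends $D_n$ into $E_n$. It therefore induces a homomorphism $H(D)\to H(E)$.

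\emph{Injectivity.} Let $z\neq\top$ in $H(D)$, and write $z$ as a formula in elements of some $D_n$. As $H(D)$ embeds in an algebra of upsets, $z$ fails in the model given by some monotone map $f\colon Q\to Y$. By unravelling we may assume that $Q$ is a tree. Take $f'\colon Q\to T_n\subseteq K$ as in \eqref{eq:lift}. The induced homomorphism $H(E)\to\Up(Q)$ sends $\kappa^{-1}(a)$ to $f^{-1}(a)$ for $a\in D_n$. So the image of $z$ in $H(E)$ is not $\top$.
\end{proof}

\begin{example}\label{ex:ladder}
Let $D$ be the distributive lattice with generators $a_n,b_n$ and relations $a_n\wedge b_n=a_{n+1}\vee b_{n+1}$. Listing the homomorphisms $D\to2$ shows that $Y$ is the familiar ladder of domain theory. It has a least point, a greatest point, and two incomparable points at each level $n\in\omega$, both below the two points of level $n+1$. The generators are the principal upsets of the points at finite levels. They are join-prime, and every element other than $\top$ is a finite join of them. So $D$ is decomposable.

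A normal sublattice containing $a_n$ and $b_n$ contains $a_{n+1}\vee b_{n+1}$, and hence contains $a_{n+1}$ and $b_{n+1}$. So no normal sublattice contains $a_0$ and $b_0$, and $D$ is not bifinite. Thus $H(D)$ embeds in $F_\omega$ and is not projective.
\end{example}

Propositions~\ref{prop:bifinite-projective}--\ref{prop:decomposable} and Example~\ref{ex:ladder} prove Theorem~\ref{thm:B}.

\section{Subalgebras of free algebras}\label{sec:subalgebras}

It remains to prove the second half of Theorem~\ref{thm:C}. To each tree $\cT\subseteq\omega^{<\omega}$ we attach a theory $\Gamma_\cT$, whose algebra embeds in a free one iff $\cT$ has an infinite branch. The idea is that a formula sorts any infinite family of models into finitely many classes. For each $n$, an embedding will therefore single out a finite set of numbers, and any sequence that avoids these sets will be a branch.

We take $\cT$ to be non-empty and \emph{upward closed}: if $u\in\cT$, and $u'$ has the same length and is pointwise at least $u$, then $u'\in\cT$. Closing a tree upward is a continuous operation. By K\"onig's lemma, it does not affect the existence of an infinite branch.

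\subsection{The theory of a tree}

A \emph{box} is a sequence $\lambda=(\lambda_n)_{n\in\omega}$ of subsets of the chain $0<1<*$, of one of the following forms:
\begin{itemize}
\item $\full$, with all entries $\{0,1,*\}$;
\item $\tot$, with all entries $\{0,1\}$;
\item $[y]$, for $y=(y_0,\dots,y_k)\in\{0,1\}^{k+1}$, with entries $\{y_n,*\}$ for $n\leq k$ and $\{0,1,*\}$ for $n>k$.
\end{itemize}
There are countably many boxes. A box $\lambda$ \emph{contains} a sequence $x$ if $x_n\in\lambda_n$ for all $n$.

Let $s\neq t$ in $\omega^{<\omega}$. Put $k:=\min(|s|,|t|)$, and let $u$ be the longest common initial segment of $s$ and $t$. Let $E(s,t)$ be the set of $y\in\{0,1\}^{k+1}$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item if $n<k$ and $s_n\neq t_n$, then $y_{n+1}=y_0$;
\item if $u\notin\cT$, then $y_{n+1}\neq y_0$ for some $n<|u|$.
\end{enumerate}
This set is non-empty, since the empty sequence lies in $\cT$, and it is closed under flipping all bits. Put
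\[
\Lambda(s,t):=\{[y]:y\in E(s,t)\},\qquad\Lambda(s,s):=\{\full,\tot\}.
\]

The \emph{marks} are the symbols $\ell_s,r_s$ for $s\in\omega^{<\omega}$ and $q_n$ for $n\in\omega$. A \emph{marked poset} is a finite poset with a mark at each maximal point. Let $\fL_s,\fR_s,\fQ_n$ be the downsets of points that see the corresponding mark, and let $\fL,\fR,\fQ$ be their respective unions.

A \emph{fork} is a maximal point of $\fL\cap\fR$. It is an \emph{$(s,t)$-fork} if each maximal point of the poset that it sees lies in $\fL_s\cup\fR_t$. A \emph{query} is a maximal point of $\fL\cap\fR\cap\fQ$. It is an \emph{$n$-query} if each maximal point of the poset that it sees in $\fQ$ lies in $\fQ_n$. Forks form an antichain, as do queries, and each query sees a fork.

\begin{definition}
A \emph{$\cT$-structure} is a marked poset with a box $\lambda(w)$ at each fork $w$ and an \emph{answer} in $\{0,1,*\}$ at each $n$-query, such that:
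\begin{enumerate}[label=(S\arabic*)]
\item each $(s,t)$-fork has its box in $\Lambda(s,t)$, and all other forks have the box $\full$;
\item the answer of each $n$-query is $\min_w c_w$ for some choice of $c_w\in\lambda(w)_n$, where $w$ ranges over the forks seen by the query.
\end{enumerate}
\end{definition}

Let $\fB_{s,t,\lambda}$ be the downset generated by the $(s,t)$-forks with box $\lambda$, and $\fA_{n,c}$ the downset generated by the $n$-queries with answer $c$. We call
\[
\fL,\ \fR,\ \fQ,\ \fL_s,\ \fR_s,\ \fQ_n,\ \fB_{s,t,\lambda},\ \fA_{n,c}
\]
the \emph{flags}. Let $G$ have one variable for each flag, to be interpreted as its complement. Then $G$ is countable and independent of $\cT$, and each $\cT$-structure is a model over $G$. Let $\Gamma_\cT$ be the set of formulas true in all $\cT$-structures, and put $A_\cT:=F(G)/\Gamma_\cT$.

A strictly monotone p-morphism preserves and reflects maximality in a set and its preimage. So the unravelling of a $\cT$-structure is a $\cT$-structure, and $\Gamma_\cT$ is already the theory of the $\cT$-structures on trees.

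\subsection{Branch to embedding}

We need to code marks by valuations of free variables.

\begin{lemma}\label{lem:coding}
Let $I$ be a countably infinite set and $\mathcal F$ a countable field of subsets of $I$ that contains the singletons. There are a dense set $O\subseteq2^\omega$ and a surjection $O\to I$ under which the preimage of each member of $\mathcal F$ is the trace on $O$ of a clopen set.
\end{lemma}

\begin{proof}
The set $I$ is dense in the Stone space $X$ of $\mathcal F$. By Brouwer's theorem $X\times2^\omega\cong2^\omega$. Take $O:=I\times2^\omega$ and the first projection.
\end{proof}

\begin{proposition}\label{prop:branch-embedding}
If $\cT$ has an infinite branch $\beta$, then $A_\cT$ embeds in $F_\omega$.
\end{proposition}

\begin{proof}
A \emph{mode} is either a bit $0,1$ or a pair $(n,c)\in\omega\times\{0,1,*\}$. An \emph{instruction} consists of a mode and a box, the \emph{requested} box.

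\emph{Step 1: from instructions to structures.} Take a marked poset with an instruction at each fork. A fork $w$ with mode $\mu$ \emph{proposes} a sequence $x(w)$ as follows.
\begin{itemize}
\item If $\mu=(n,c)$, then $x_n(w)=c$ and all other entries are $*$.
\item If $\mu$ is a bit, then $x_0(w)=\mu$. We put $x_{n+1}(w)=1-\mu$ if there is $j<\beta_n$ such that every mark $\ell_s$ or $r_s$ seen by $w$ has $|s|>n$ and $s_n=j$. Otherwise $x_{n+1}(w)=\mu$.
\end{itemize}
For an $(s,t)$-fork, $x(w)$ depends only on $s,t,\mu$. We claim that some box of $\Lambda(s,t)$ contains it. If $s=t$, take $\full$. Let $s\neq t$, with $k$ and $u$ as above. For $\mu=(n,c)$ the claim holds because $E(s,t)$ is non-empty and closed under flipping. If $\mu$ is a bit, the first $k+1$ entries of $x(w)$ clearly satisfy (C1). They also satisfy (C2): if $u\notin\cT$, then $u_n<\beta_n$ for some $n<|u|$, since $\cT$ is upward closed.

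Give an $(s,t)$-fork its requested box if that box lies in $\Lambda(s,t)$ and contains $x(w)$. Otherwise give it the first box of $\Lambda(s,t)$ containing $x(w)$, in a fixed enumeration. Give all other forks the box $\full$. Give each $n$-query the answer $\min_wx_n(w)$, over the forks $w$ that it sees. The result is a $\cT$-structure.

\emph{Step 2: each $\cT$-structure on a tree arises in this way.} In a tree, a fork $w$ is seen by at most one query. If this is an $n$-query, let $c_w\in\lambda(w)_n$ come from (S2). If there is no such query, choose any $n$ and $c_w\in\lambda(w)_n$. Let $w$ request $\lambda(w)$. If $\lambda(w)\neq\tot$, give it the mode $(n,c_w)$. If $\lambda(w)=\tot$, give it the bit for which $x_n(w)=c_w$; this exists because flipping the bit flips the whole proposal. In both cases $\lambda(w)$ contains $x(w)$. So Step~1 returns the given boxes and answers.

\emph{Step 3: coding.} Apply Lemma~\ref{lem:coding} to the set of marks, with the field generated by the singletons, the three sorts of marks, and the sets $\{\ell_s,r_s:|s|>n,\ s_n=j\}$. Apply it also to the set of instructions. Here use the field generated by the singletons, the sets of instructions with a given mode, and the sets of instructions that give an $(s,t)$-fork a given box. Call the resulting dense sets $O$ and $O'$.

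Split the variables of $F_\omega$ into two infinite lists $p$ and $p'$. Call a finite model \emph{legible} if the valuation of $p$ at each maximal point lies in $O$, which makes it a marked poset, and the valuation of $p'$ at each fork lies in $O'$. Any assignment of truth values on an antichain extends to an upset. Hence each marked poset with instructions comes from a legible model. By density, each finite model also agrees with a legible one on any prescribed finite set of variables: first adjust the remaining variables of $p$, then those of $p'$. So a formula true in all legible models equals $\top$.

By Step~1 each legible model gives a $\cT$-structure. Its flags are definable on the class of legible models, by three applications of Lemma~\ref{lem:definable}(2). First, seeing a mark in a given member of the first field is definable. This covers $\fL,\fR,\fQ,\fL_s,\fR_s,\fQ_n$. Second, among forks, being an $(s,t)$-fork with box $\lambda$ and having $x_n(w)=c$ are Boolean combinations of such properties and of clopen conditions on $p'$. So $\fB_{s,t,\lambda}$ is definable, as is the property of seeing a fork with $x_n(w)=c$. Third, among queries, being an $n$-query with answer $c$ is a Boolean combination of the properties obtained so far. So $\fA_{n,c}$ is definable.

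Flags are downsets, so their complements are defined by formulas. This gives a homomorphism $\sigma\colon F(G)\to F_\omega$. We have $\sigma(\psi)=\top$ iff $\psi$ holds in all structures coming from legible models. By Steps~1 and~2, this happens iff $\psi\in\Gamma_\cT$.
\end{proof}

\subsection{Embedding to branch}

\begin{proposition}\label{prop:embedding-branch}
If $A_\cT$ embeds in $F_\omega$, then $\cT$ has an infinite branch.
\end{proposition}

\begin{proof}
An embedding makes each flag the complement of a formula of $F_\omega$, so that every finite model over $F_\omega$ becomes a model of $\Gamma_\cT$. Forks, $(s,t)$-forks and $n$-queries were defined in terms of flags, so they make sense in these models. Let $Z$ be definable from the flags. The formula for the complement of $\down Z$ lies in $\Gamma_\cT$ iff its image is $\top$. Hence $Z$ is non-empty in some $\cT$-structure iff it is non-empty in some finite model over $F_\omega$.

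The following statements hold in all $\cT$-structures. By Lemma~\ref{lem:definable} and the finiteness of $\Lambda(s,t)$, each instance says that a definable set is empty. So they hold in all finite models over $F_\omega$.
\begin{enumerate}[label=(F\arabic*)]
\item $\fL_s\subseteq\fL$, $\fR_s\subseteq\fR$ and $\fQ_n\subseteq\fQ$. Each of $\fL,\fR,\fQ$ is generated as a downset by maximal points of the model, and no maximal point lies in two of them.
\item Each $(s,t)$-fork lies in $\fB_{s,t,\lambda}$ for some $\lambda\in\Lambda(s,t)$.
\item Each $n$-query lies in $\fA_{n,c}$ for exactly one $c$. If all forks that it sees lie in $\fB_{s,t,\lambda}$, then $c\in\lambda_n$.
\end{enumerate}

\emph{Step 1: querying a fork.} For each $n$ some model has a maximal point in $\fQ_n$. Fix such a point as a one-point model $m_n$. Let $w$ be an $(s,t)$-fork in any finite model, and put a new root, with all variables false, below the disjoint union of $\up w$ and $m_n$. By (F1), the root is an $n$-query and $w$ is the only fork. Let $x_n(w)$ be the value $c$ given by (F3). Then
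\begin{equation}\label{eq:inbox}
w\in\fB_{s,t,\lambda}\quad\Longrightarrow\quad x_n(w)\in\lambda_n.
\end{equation}
Let $\Sigma_n$ be the set of subformulas of the three formulas for the flags $\fA_{n,c}$. By Lemma~\ref{lem:types}(2), $x_n(w)$ depends only on the $\Sigma_n$-type of $w$.

\emph{Step 2: mixing two forks.} For each $s$ there is a three-point $\cT$-structure whose root is an $(s,s)$-fork with box $\tot$. So we can fix an $(s,s)$-fork $w_s\in\fB_{s,s,\tot}$ in some finite model. By \eqref{eq:inbox}, $x_n(w_s)\neq*$ for all $n$. By (F1), the strict successors of $w_s$ split into two non-empty upsets $U_s\subseteq\fL\setminus\fR$ and $V_s\subseteq\fR\setminus\fL$. Their maximal points lie in $\fL_s$ and $\fR_s$ respectively.

Let $\Sigma$ be finite and closed under subformulas. Put $s\sim_\Sigma t$ if $w_s$ and $w_t$ have the same $\Sigma$-type, and the same members of $\Sigma$ hold throughout $V_s$ as throughout $V_t$. This equivalence relation has finitely many classes.

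Suppose $s\sim_\Sigma t$ and $s\neq t$. Put a new root $w$ below the disjoint union of $U_s$ and $V_t$, and make true at $w$ just the variables of $\Sigma$ that are true at $w_s$. These hold throughout $U_s$ and $V_t$, so this is a model. The point $w$ is an $(s,t)$-fork, and by Lemma~\ref{lem:types}(2) it has the same $\Sigma$-type as $w_s$. By (F2) and \eqref{eq:inbox}, and since $x_n(w_s)\neq*$, there is $y\in E(s,t)$ with
\begin{equation}\label{eq:mix}
x_n(w_s)=y_n\qquad\text{whenever }\Sigma_n\subseteq\Sigma\text{ and }n\leq\min(|s|,|t|).
\end{equation}

\emph{Step 3: the branch.} For each $n$ put
\[
S_n:=\{s\in\omega^{<\omega}:|s|>n\text{ and }x_{n+1}(w_s)\neq x_0(w_s)\}.
\]
If $s,t\in S_n$ are equivalent for $\Sigma=\Sigma_0\cup\Sigma_{n+1}$, then $s_n=t_n$ by \eqref{eq:mix} and (C1). So $\{s_n:s\in S_n\}$ is finite. Choose $\beta_n$ outside this set.

Let $u=(\beta_0,\dots,\beta_{k-1})$ and $\Sigma=\Sigma_0\cup\dots\cup\Sigma_k$. Among the infinitely many one-step extensions of $u$ there are distinct $s\sim_\Sigma t$. Their longest common initial segment is $u$. For $n<k$ we have $s_n=\beta_n$, so $s\notin S_n$. Hence the sequence $y\in E(s,t)$ from \eqref{eq:mix} has $y_{n+1}=y_0$ for all $n<k$, and (C2) gives $u\in\cT$. Thus $\beta$ is a branch.
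\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first statement is Proposition~\ref{prop:borel}. A countable subalgebra of a free algebra involves countably many variables, so it embeds in $F_\omega$. The algebra $F_\omega/\Gamma$ embeds in $F_\omega$ iff there is a substitution $\sigma$ with $\Gamma=\sigma^{-1}(\top)$, which is an analytic condition.

There are countably many marked posets with boxes and answers, and for each of them, being a $\cT$-structure depends on finitely many nodes of $\cT$. So $\cT\mapsto\Gamma_\cT$ is Borel. By Propositions~\ref{prop:branch-embedding} and~\ref{prop:embedding-branch}, composing it with upward closure reduces the set of trees with an infinite branch to the set of embeddable algebras. The former is complete analytic~\cite[Theorem~27.1]{Kec95}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For finitely generated Heyting algebras, projectivity and embeddability in a free algebra coincide, and both are detected by finite Kripke models. Without finite generation, projectivity is still detected by finite models, once a modulus is supplied. Embeddability is strictly weaker, and is not even a Borel property.

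\subsection{Discussion}

Several questions remain.
\begin{enumerate}
\item The shadowing property does not mention prime filters, so it can be stated for the Esakia frames and locales of~\cite{vdS26}. Our proof that it implies projectivity uses choice. Does a constructive version hold, for instance for countably presented algebras?
\item The only input to Theorem~\ref{thm:criterion} that is specific to intuitionistic logic is Proposition~\ref{prop:solve}. The results of~\cite{Ryb97,Jer15} suggest the same criterion for closure algebras. For which varieties of Heyting algebras does it hold?
\item Countability is needed in Proposition~\ref{prop:bifinite-projective}. The lattice dual to an uncountable flat domain is bifinite and has uncountably many disjoint non-zero elements. A free Heyting algebra has no such family, since its regular elements form a free Boolean algebra. What does shadowing mean, in terms of domain theory, for uncountable bifinite domains?
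\item Is embeddability in the free Heyting algebra on two generators also complete analytic?
\end{enumerate}

\begin{thebibliography}{BH70a}

\bibitem[Abr91]{Abr91} S.~Abramsky. Domain theory in logical form. \emph{Ann. Pure Appl. Logic} 51 (1991), 1--77.

\bibitem[AJ94]{AJ94} S.~Abramsky and A.~Jung. Domain theory. In: \emph{Handbook of Logic in Computer Science}, vol.~3. Oxford University Press, 1994, 1--168.

\bibitem[AU23]{AU23} P.~Aglian\`o and S.~Ugolini. Projectivity in (bounded) commutative integral residuated lattices. \emph{Algebra Universalis} 84 (2023).

\bibitem[Alm24]{Alm24} R.~N. Almeida. \emph{Colimits of Heyting algebras through Esakia duality}. 2024. arXiv:2402.08058.

\bibitem[BH70a]{BH70a} R.~Balbes and A.~Horn. Injective and projective Heyting algebras. \emph{Trans. Amer. Math. Soc.} 148 (1970), 549--559.

\bibitem[BH70b]{BH70b} R.~Balbes and A.~Horn. Projective distributive lattices. \emph{Pacific J. Math.} 33 (1970), 273--279.

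\bibitem[CZ97]{CZ97} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem[dJV96]{dJV96} D.~de Jongh and A.~Visser. Embeddings of Heyting algebras. In: \emph{Logic: From Foundations to Applications}. Oxford University Press, 1996, 187--213.

\bibitem[Dra84]{Dra84} A.~N. Dranishnikov. Absolute extensors in dimension $n$ and dimension-raising $n$-soft maps. \emph{Russian Math. Surveys} 39.5 (1984), 63--111.

\bibitem[Esa19]{Esa19} L.~Esakia. \emph{Heyting Algebras: Duality Theory}. Trends in Logic 50. Springer, 2019.

\bibitem[FN78]{FN78} R.~Freese and J.~B. Nation. Projective lattices. \emph{Pacific J. Math.} 75 (1978), 93--106.

\bibitem[Ghi99]{Ghi99} S.~Ghilardi. Unification in intuitionistic logic. \emph{J. Symbolic Logic} 64 (1999), 859--880.

\bibitem[Gou12]{Gou12} J.~Goubault-Larrecq. QRB-domains and the probabilistic powerdomain. \emph{Log. Methods Comput. Sci.} 8.1 (2012).

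\bibitem[Hay74]{Hay74} R.~Haydon. On a problem of Pe\l czy\'nski: Milutin spaces, Dugundji spaces and AE(0-dim). \emph{Studia Math.} 52 (1974), 23--31.

\bibitem[Je\v{r}15]{Jer15} E.~Je\v{r}\'abek. Rules with parameters in modal logic~I. \emph{Ann. Pure Appl. Logic} 166 (2015), 881--933.

\bibitem[Kec95]{Kec95} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Kop89]{Kop89} S.~Koppelberg. Projective Boolean algebras. In: \emph{Handbook of Boolean Algebras}, vol.~3. North-Holland, 1989, 741--773.

\bibitem[Pit92]{Pit92} A.~M. Pitts. On an interpretation of second order quantification in first order intuitionistic propositional logic. \emph{J. Symbolic Logic} 57 (1992), 33--52.

\bibitem[Plo76]{Plo76} G.~D. Plotkin. A powerdomain construction. \emph{SIAM J. Comput.} 5 (1976), 452--487.

\bibitem[Ryb97]{Ryb97} V.~V. Rybakov. \emph{Admissibility of Logical Inference Rules}. Elsevier, 1997.

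\bibitem[Shi82]{Shi82} L.~V. Shirokov. An external characterization of Dugundji spaces and $\kappa$-metrizable compacta. \emph{Dokl. Akad. Nauk SSSR} 263 (1982), 1073--1077.

\bibitem[vdS26]{vdS26} N.~van der Schaaf. \emph{Localic Esakia duality via conic frames}. 2026. arXiv:2608.26084.

\end{thebibliography}

\end{document}
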